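# A short proof of the short-time decay theorem for the hypocoercivity index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achleitner, Arnold and Carlen proved that a matrix $B$ with positive semidefinite Hermitian part and hypocoercivity index $m$ satisfies $\|e^{-tB}\|=1-ct^{2m+1}+O(t^{2m+2})$, with an explicit $c>0$. We give a short, self-contained proof of the full theorem, including the constant and the remainder. It uses only Taylor's formula, integration by parts, the Cauchy–Schwarz inequality and elementary linear algebra. The idea is to expand the square root of the dissipated energy, which is an $L^2$ norm, instead of the energy itself.

## 1. The theorem

Let $B\in\mathbb C^{n\times n}$ and put $H=\frac12(B+B^*)$ and $A=\frac12(B-B^*)$. Assume $H\ge0$, and let $C=H^{1/2}$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

The matrix $B$ is *hypocoercive* if all its eigenvalues have positive real part, or equivalently if $\|e^{-tB}\|$ decays exponentially as $t\to\infty$. Its *hypocoercivity index* $m_{HC}$ is the least $m\ge0$ for which
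$$T_m=\sum_{j=0}^m A^jH(A^*)^j$$
is positive definite. If there is no such $m$, then $m_{HC}=\infty$. Set
$$K_m=\{x: CB^jx=0\text{ for }0\le j<m\}=\ker\sum_{j=0}^{m-1}(B^*)^jHB^j,
\qquad
\kappa_m=\frac1{(2m+1)!\binom{2m}{m}} .$$
In particular, $K_0=\mathbb C^n$ and $\kappa_0=1$.

**Theorem 1** (Achleitner–Arnold–Carlen [1, Theorem 2.7]).

(a) *The matrix $B$ is hypocoercive if and only if $m_{HC}<\infty$, and this holds if and only if there are $a,c>0$ with*
$$\|e^{-tB}\|=1-ct^a+O(t^{a+1})\qquad(t\to0^+).\tag{1}$$
*In that case $a=2m_{HC}+1$.*

(b) *With $m=m_{HC}$, the constant in (1) is*
$$c=\kappa_m\min_{x\in K_m,\,|x|=1}\langle x,(B^*)^mHB^mx\rangle
=\kappa_m\min_{x\in K_m,\,|x|=1}\langle x,(A^*)^mHA^mx\rangle .\tag{2}$$

## 2. Previous proofs and what is new

**Previous proofs.** The original proof [1] expands $e^{-tB^*}e^{-tB}$ in powers of $t$. It rearranges the series by a sum-of-squares identity proved by induction, and splits the unit sphere into regions. The remainder in (1) comes from the analyticity of $\|e^{-tB}\|$ for small $t\ge0$. Achleitner, Arnold, Mehrmann and Nigsch [2] extended the theorem to bounded operators on Hilbert space, with remainder $o(t^a)$.

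The simplest earlier proof that I know is due to Arnold, Egger, Mehrmann and Nigsch [3, §3]. It also covers bounded operators, and it avoids splitting the sphere. It starts from the same power series and proceeds through four lemmas and two one-sided theorems. These give the remainder $o(t^a)$, so (1) requires a further step.

There is related work in control theory. Seidman [4] showed that the cost of controlling a linear system in time $t$ is asymptotic to a computable multiple of $t^{-(m+1/2)}$, where $m$ is the least exponent in Kalman's rank condition. Through the energy identity (5) below, this already gives the exponent $2m+1$. Trélat and Zuazua [5] obtain two-term spectral expansions for single-input Gramians, which here corresponds to $\operatorname{rank}H=1$. None of these results is used below.

**What is new.** The contribution is the proof in Section 3, which rests on two simplifications.

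1. *We truncate before squaring.* The expansion of $|e^{-tB}x|^2$ to order $2m+1$ contains cross terms $t^{j+k+1}\langle CB^jx,CB^kx\rangle$ with $j<m<k$. These have no sign and are not negligible for general $x$. Much of the work in [1] and [3] goes into controlling them. We instead truncate $s\mapsto Ce^{-stB}x$ inside an $L^2$ norm. The error is then uniform on the unit sphere, and the cross terms never appear.

2. *One inequality, (8), handles all initial vectors at once.* It requires no information about near-maximizers of $|e^{-tB}x|$, and it gives the remainder in (1) without perturbation theory.

The comparison with [3] is as follows.

| Task | In [3] | Here |
|---|---|---|
| Reduce to $CB^jx$, $j\le m$ | A conditional expansion (Lemma 3.2), whose hypothesis is verified for near-maximizers by induction (Lemma 3.6) | The triangle inequality |
| Find $\kappa_m$ | Lagrange multipliers, the cited inverse of the Hilbert matrix, and an extension to vectors (Lemmas 3.1, 3.5) | Integration by parts and Cauchy–Schwarz |
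| Check the test vector | Case analysis of a fourfold sum (Theorem 3.3) | A single sum, (9) |
| Remainder obtained | $o(t^a)$ | $O(t^{a+1})$ |

Several ingredients are borrowed. The energy identity is standard; see [6] for its recent use in hypocoercivity. Inequality (3) is the classical extremal property of Legendre polynomials, and [3, Lemmas 3.1 and 3.5] amount to (3) and (4) in coordinates. The idea of testing with a polynomial in $tB$ applied to a vector of $K_m$ is from [1, Lemma A.4], where the coefficients are found recursively.

Section 4 is not needed for Theorem 1. It shows that the same proof gives the Hilbert space theorem, so the simplification does not come from restricting to matrices. It also improves the remainder in (1) to $O(t^{a+2})$ when $m_{HC}\ge1$, which I have not seen stated elsewhere.

## 3. The proof

### Two inequalities for polynomials

Fix $m\ge0$. Write $\kappa=\kappa_m$ and $\|f\|_{L^2}^2=\int_0^1|f(s)|^2ds$. The Legendre polynomial
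$$\ell(s)=\frac1{(2m)!}\frac{d^m}{ds^m}(s^2-s)^m$$
has degree $m$, and $\ell^{(m)}=1$. Let $p$ be a polynomial of degree at most $m$ with coefficients in $\mathbb C$ or $\mathbb C^n$. Integrating by parts $m$ times, with vanishing boundary terms, gives
$$\int_0^1\ell(s)p(s)\,ds=\frac{p^{(m)}(0)}{(2m)!}\int_0^1s^m(1-s)^m\,ds=\kappa\,p^{(m)}(0).$$
Taking $p=\ell$, and then applying Cauchy–Schwarz for general $p$, we get
$$\|\ell\|_{L^2}=\sqrt\kappa,\qquad |p^{(m)}(0)|\le\kappa^{-1/2}\|p\|_{L^2}.\tag{3}$$
These polynomials form a finite-dimensional space, so there is also a constant $L$ with
$$\sum_{j<m}|p^{(j)}(0)|\le L\,\|p\|_{L^2}.\tag{4}$$

### The expansion

**Proposition 2.** *Suppose $K_m\neq\{0\}$, and let $\mu=\min\{|CB^my|:y\in K_m,\ |y|=1\}$. Then*
$$\|e^{-tB}\|=1-\kappa\mu^2t^{2m+1}+O(t^{2m+2})\qquad(t\to0^+).$$

*Proof.* All implied constants depend only on $B$ and $m$.

**Step 1: reduction to polynomials.** Integrating $\frac{d}{ds}|e^{-stB}x|^2=-2t\,|Ce^{-stB}x|^2$ over $[0,1]$ gives, for every $t\ge0$,
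$$\|e^{-tB}\|^2=1-2t\min_{|x|=1}\int_0^1|Ce^{-stB}x|^2\,ds.\tag{5}$$
Now let $0<t\le1$. Let $p_x$ be the Taylor polynomial of order $m$ of $s\mapsto Ce^{-stB}x$ at $0$, so that
$$p_x^{(j)}(0)=C(-tB)^jx\qquad(0\le j\le m).\tag{6}$$
The Taylor error is $O(t^{m+1})$, uniformly for $s\in[0,1]$ and $|x|=1$. By the triangle inequality in $L^2$,
$$\|e^{-tB}\|^2=1-2t\bigl(\sigma(t)+O(t^{m+1})\bigr)^2,\qquad\text{where }\ \sigma(t)=\min_{|x|=1}\|p_x\|_{L^2}.$$
Since $\sqrt{1-2u}=1-u+O(u^2)$, it suffices to prove
$$\sigma(t)=\sqrt\kappa\,\mu t^m+O(t^{m+1}).\tag{7}$$

**Step 2: the lower bound in (7).** Put $N(x)=\sum_{j<m}|CB^jx|$. There is a constant $M$ such that
$$\mu\le|CB^mx|+M\,N(x)\qquad\text{whenever }|x|=1.\tag{8}$$
Indeed, write $x=y+z$ with $y\in K_m$ and $z\perp K_m$. Then
$$\mu\le\mu|y|+\mu|z|\le|CB^my|+\mu|z|\le|CB^mx|+\bigl(\|CB^m\|+\mu\bigr)|z|.$$
Because $N$ is a norm on $K_m^\perp$, $|z|$ is at most a constant times $N(z)=N(x)$. This proves (8).

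Multiply (8) by $t^m$. Using (6) and $t\le1$, and then (3) and (4), we obtain
$$\mu t^m\le|p_x^{(m)}(0)|+Mt\sum_{j<m}|p_x^{(j)}(0)|\le\bigl(\kappa^{-1/2}+MLt\bigr)\|p_x\|_{L^2}.$$
Hence $\sigma(t)\ge\sqrt\kappa\,\mu t^m-O(t^{m+1})$.

**Step 3: the upper bound in (7).** We choose $x$ so that $p_x$ is nearly a multiple of $\ell$. Take a unit vector $y\in K_m$ with $|CB^my|=\mu$, and put
$$v=C(-tB)^my,\qquad x=\sum_{k=0}^m\ell^{(k)}(0)\,(-tB)^{m-k}y=y+O(t).$$
By (6), for $0\le j\le m$,
$$p_x^{(j)}(0)=\sum_{k=0}^m\ell^{(k)}(0)\,C(-tB)^{m+j-k}y=\ell^{(j)}(0)\,v+O(t^{m+1}).\tag{9}$$
Here the terms with $k>j$ vanish because $y\in K_m$, and those with $k<j$ are $O(t^{m+1})$. Thus $p_x=\ell v+O(t^{m+1})$ on $[0,1]$. Since $|v|=\mu t^m$ and $|x|=1+O(t)$, (3) gives, for small $t$,
$$\sigma(t)\le\frac{\|p_x\|_{L^2}}{|x|}=\sqrt\kappa\,\mu t^m+O(t^{m+1}).\qquad\blacksquare$$

### Proof of Theorem 1

If $Cw=0$, then $Bw=Aw$. By induction on $j$, each of the two conditions
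$$CB^jx=0\ \text{ for all }j<m,\qquad\qquad CA^jx=0\ \text{ for all }j<m$$
therefore implies $B^jx=A^jx$ for all $j\le m$. So the conditions are equivalent, and the two minima in (2) agree. As $A^*=-A$, we have $\langle x,T_mx\rangle=\sum_{j\le m}|CA^jx|^2$. Hence $\ker T_m=K_{m+1}$.

Suppose $m=m_{HC}<\infty$. Then $K_m\ne\{0\}$ and $K_{m+1}=\{0\}$, so $\mu>0$. Proposition 2 gives (1) with $a=2m+1$ and $c=\kappa_m\mu^2$, which is (2). These values are the only possible ones, since (1) determines $a$ and $c$. Moreover, every eigenvalue $\lambda$ of $B$ satisfies $|e^{-t\lambda}|\le\|e^{-tB}\|<1$ for small $t>0$. So $B$ is hypocoercive.

Suppose $m_{HC}=\infty$. Then the decreasing nonzero subspaces $K_m\subseteq\mathbb C^n$ have a common unit vector $x$, and $Ce^{-sB}x=0$ for all $s$. By (5), $\|e^{-tB}\|=1$ for all $t\ge0$. So $B$ is not hypocoercive, and (1) fails for all $a,c>0$. $\blacksquare$

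## 4. Two complements

### Bounded operators

Let $B$ be a bounded operator on a Hilbert space, with $H\ge0$. Following [2, 3], its index is the least $m$ such that $\sum_{j\le m}|CB^jx|^2$ is bounded away from $0$ on the unit sphere.

**Theorem 3** ([2, Theorem 4.1], [3, Theorem 3.8]). *If there is no such $m$, then $\|e^{-tB}\|=1$ for all $t\ge0$. If the index is $m$, then $\|e^{-tB}\|$ decays exponentially, and*
$$\|e^{-tB}\|=1-\kappa_m\mu^2t^{2m+1}+o(t^{2m+1})\qquad(t\to0^+),$$
*where $\mu=\lim_{\delta\downarrow0}\mu_\delta>0$ and $\mu_\delta=\inf\{|CB^mx|:|x|=1,\ N(x)\le\delta\}$.*

*Proof.* Step 1 is unchanged, with infima in place of minima. So are (3) and (4). The constant $L$ depends only on $m$, because the coefficients of $p$ span a space of dimension at most $m+1$.

If there is no index, then any finitely many of the vectors $CB^jx$ can be made arbitrarily small with $|x|=1$. The tail of the exponential series is uniformly small, so the infimum in (5) is $0$ for every $t$.

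Now let the index be $m$. By its definition, the sets defining $\mu_\delta$ are nonempty, and $\mu_\delta$ increases to a limit $\mu\in(0,\|CB^m\|]$ as $\delta\downarrow0$.

In Step 2, replace (8) by
$$\mu_\delta\le|CB^mx|+(\mu/\delta)N(x)\qquad(|x|=1).$$
The first term on the right suffices if $N(x)\le\delta$, and the second suffices otherwise. We obtain $\liminf_{t\to0^+}t^{-m}\sigma(t)\ge\sqrt\kappa\,\mu_\delta$ for every $\delta>0$.

In Step 3, take a unit vector $y=y_t$ with $N(y)\le t^{m+1}$ and $|CB^my|\le\mu+t$. The terms with $k>j$ in (9) are now $O(t^{m+1})$, so the upper bound is unchanged.

Thus $t^{-m}\sigma(t)\to\sqrt\kappa\,\mu$, which gives the expansion. In particular $\|e^{-tB}\|<1$ for some $t>0$, and the semigroup property gives exponential decay. $\blacksquare$

### The next coefficient vanishes

We return to matrices. Only this last result uses an outside theorem, due to Rellich [7, Chapter II, §6]: the eigenvalues of a Hermitian matrix depending real-analytically on a real parameter can be labelled so that they are real-analytic. In particular, the least eigenvalue agrees with one of these analytic functions on some interval $[0,\varepsilon)$.

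**Proposition 4.** *For small $t\ge0$, $\log\|e^{-tB}\|$ is a convergent power series in odd powers of $t$. Consequently, if $1\le m=m_{HC}<\infty$, then*
$$\|e^{-tB}\|=1-ct^{2m+1}+O(t^{2m+3}).$$

*Proof.* Split $E(t)=e^{tB^*/2}e^{tB/2}$ into even and odd parts, $E(t)=U(t^2)+tV(t^2)$. The functions $U$ and $V$ are entire with Hermitian Taylor coefficients, and $U(0)=I$. For small real $u$, let $\lambda(u)$ be the least eigenvalue of the analytic Hermitian matrix $U(u)^{-1/2}V(u)U(u)^{-1/2}$.

Substituting $x=e^{tB/2}y$ in the definition of the operator norm gives, for small $t\ge0$,
$$\|e^{-tB}\|^2=\max_{y\ne0}\frac{\langle y,E(-t)y\rangle}{\langle y,E(t)y\rangle}=\frac{1-t\lambda(t^2)}{1+t\lambda(t^2)}.$$
So $\log\|e^{-tB}\|=-\operatorname{artanh}\bigl(t\lambda(t^2)\bigr)$, which is an odd power series by Rellich's theorem. By Theorem 1, this series equals $-ct^{2m+1}+O(t^{2m+3})$. Exponentiating adds an error $O(t^{4m+2})$, and $4m+2\ge2m+3$ when $m\ge1$. $\blacksquare$
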